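\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bun}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\cE}{(\mathbf{c},E)}
\newcommand{\cEd}{(\mathbf{c}^{*},E^{\vee})}
\newcommand{\corr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Corr}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\QDM}{QDM}
\DeclareMathOperator{\QS}{QS}

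\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\begin{document}

\title{A direct proof of quantum Serre duality for quantum $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14N35, 53D45, 14C40}
\keywords{twisted Gromov--Witten invariants, quantum $D$-module,
quantum Serre duality, kappa classes}

\begin{abstract}
We give a short proof of the theorem of Iritani, Mann and Mignon that the
quantum $D$-modules of a smooth projective variety twisted by $\cE$ and by
$\cEd$ become dual after a change of coordinates. The vector bundle $E$ and the
invertible multiplicative class $\bc$ are arbitrary. The proof uses neither the
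quantum Riemann--Roch theorem nor Lagrangian cones. Serre duality on the
universal curve shows that, apart from factors at the markings, the two
twisting classes differ by the exponential of a kappa class. The topological
recursion relation turns this into a single first-order differential equation
satisfied by all two-point functions, and the duality follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum $D$-module of a smooth projective variety $X$ records its
genus-zero Gromov--Witten invariants in a flat connection over the even
cohomology $H^{\ev}(X)$. A vector bundle $E$ on $X$ and an invertible
multiplicative characteristic class $\bc$ modify these invariants: one inserts
into every integral the class $\bc(E_{\ell,d})$, where $E_{\ell,d}$ is the index
bundle of $E$ on the space of $\ell$-pointed stable maps of degree $d$. The
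result is the twisted quantum $D$-module $\QDM_{\cE}(X)$.

\emph{Quantum Serre duality} compares this twist with the dual twist $\cEd$,
where $\bc^*$ is determined by $\bc^*(G^\vee)=\bc(G)^{-1}$. Givental
\cite{Giv96} discovered the phenomenon through torus localization, and Coates
and Givental \cite{CG} established it in general. Iritani, Mann and Mignon
\cite{IMM} gave it the following form, which survives the non-equivariant limit
when $\bc$ is the equivariant Euler class and $E$ is convex.

\begin{thm}[{\cite[Theorem 1.1]{IMM}}; the full statement is Theorem
\ref{thm:main}]
\label{thm:intro}
Let $f$ be the formal change of coordinates \eqref{eq:f} on $H^{\ev}(X)$.
\begin{enumerate}
\item The Poincar\'e pairing is a flat perfect pairing between
$\QDM_{\cE}(X)$ and $f^*\QDM_{\cEd}(X)$.
\item Cup product with $\bc(E)$ is an isomorphism from $\QDM_{\cE}(X)$ to
$f^*\QDM_{\cEd}(X)$.
\end{enumerate}
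\end{thm}

The known proof has three stages. The quantum Riemann--Roch theorem
\cite[Theorem 1]{CG} expresses each twisted theory in terms of the untwisted
one, by an operator built from Bernoulli numbers. A comparison of the two
operators identifies the two Lagrangian cones. Finally, the structure theory of
these cones \cite{Giv04} recovers the $D$-modules from their tangent spaces.

In this paper we compare the two twisted theories directly, without computing
either of them. Put $\gamma=\log\bc(E)$, and let $\pi$ be the universal curve.
The first step (Lemma \ref{lem:kappa}) is the relation
\begin{equation}
\label{eq:intro}
\log\frac{\bc(E_{\ell,d})}{\bc^*((E^\vee)_{\ell,d})}
=\sum_{i=1}^{\ell}\ev_i^*\gamma-\pi_*\big(\psi_{\ell+1}\ev_{\ell+1}^*\gamma\big).
\end{equation}
It comes from Serre duality and one use of the classical
Grothendieck--Riemann--Roch formula, in which the Todd class cancels. No
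Bernoulli numbers or boundary terms appear. The second step (Proposition
\ref{prop:two}) joins the two twists by a path. By \eqref{eq:intro} and the
topological recursion relation, all two-point functions, suitably normalized,
are annihilated by one vector field along this path. The components of $f$ are
themselves two-point functions, and Theorem \ref{thm:intro} follows.

The whole proof is in \S\ref{sec:main}. In \S\ref{sec:genus} we observe that
\eqref{eq:intro} also gives the quantum Serre theorem of Coates and Givental in
every genus, and \S\ref{sec:example} contains an example. We do not revisit the
applications in \cite[\S\S3--6]{IMM} to non-equivariant limits, integral
structures and second structure connections; for recent applications see
\cite{HKS}.

The earlier work closest to ours is that of Heath and Shoemaker \cite{HS}. They
use classical Serre duality to identify two Euler-twisted virtual classes on
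spaces of two-pointed quasimaps, for weakly convex bundles on GIT quotients, and
they reach stable maps through a wall-crossing theorem. Formula
\eqref{eq:intro} gives the correction to such an identification on the space of
stable maps itself. The orbifold versions of the duality \cite{Tse,Sho} follow
the route through quantum Riemann--Roch.

The techniques we use are not new. Applying Riemann--Roch to the universal curve
goes back to Mumford \cite{Mum} and Faber--Pandharipande \cite{FP}, and is also
the starting point of \cite{CG}. The last term of \eqref{eq:intro} is a kappa
class of Kabanov and Kimura \cite{KK}, who showed that such classes act by
changes of coordinates on the large phase space. Twists by push-forwards of
multiples of $\frL-1$, with $\frL$ the logarithmic dualizing sheaf, are known to
change only the dilaton shift; see \cite{Ton} and, in $K$-theory,
\cite[Theorem 2]{Giv17}. Our second step adapts the argument of Dijkgraaf and
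Witten \cite{DW} for genus-zero two-point functions. What we add is the
observation that the two dual twists differ by a twist of exactly this kind,
together with the resulting proof.

We take for granted the basic properties of stable maps and their virtual
classes \cite{Beh,Pan}.

\begin{notn}
The following symbols are fixed once and for all.
\begin{center}
\begin{tabular}{ll}
$X$, $E$ & a smooth complex projective variety and a vector bundle on it.\\
$H$ & the even cohomology $H^{\ev}(X;\cc)$, with unit $\bun$.\\
$\{T_\alpha\}$, $\{T^\alpha\}$ & bases of $H$ which are dual for the
Poincar\'e pairing.\\
$\tau=\sum_\alpha t^\alpha T_\alpha$ & a formal point of $H$; we put
$\partial_\alpha=\partial/\partial t^\alpha$.\\
$M_{\ell,d}$ & the stack $\overline{\mathcal{M}}_{0,\ell}(X,d)$; it is empty if
$d=0$ and $\ell\le 2$.\\
$\ev_i$, $\psi_i$ & the evaluation map and the cotangent class at the $i$-th
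marking.\\
$\pi$ & the universal curve $M_{\ell+1,d}\to M_{\ell,d}$, with marked sections
$D_1,\dots,D_\ell$.\\
$G_{\ell,d}$ & the class $\pi_!\ev_{\ell+1}^*G\in K^0(M_{\ell,d})$, for a vector
bundle $G$ on $X$.
\end{tabular}
\end{center}
\end{notn}

\section{Quantum Serre duality from Serre duality on curves}
\label{sec:main}

In this section we recall the definitions and state the duality in full as
Theorem \ref{thm:main}. The two steps of the argument occupy
\S\ref{subsec:kappa} and \S\ref{subsec:two}.

\subsection{Notation}
Let $\bfs=(s_0,s_1,\dots)$ be formal variables. The universal invertible
multiplicative class and its dual are
\[
\bc(\cdot)=\exp\Big(\sum_{k\ge0}s_k\ch_k(\cdot)\Big),\qquad
\bc^*(\cdot)=\exp\Big(\sum_{k\ge0}(-1)^{k+1}s_k\ch_k(\cdot)\Big).
\]
We abbreviate
\[
\gamma=\sum_{k\ge0}s_k\ch_k(E),\qquad c=e^{\gamma}=\bc(E)=\bc^*(E^\vee)^{-1}.
\]
For a ring $K$, we let $K[\![Q,\bfs,\tau]\!]$ be the ring of formal series over
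$K$ in the variables $s_k$, $t^\alpha$ and the Novikov monomials $Q^d$, with $d$
an effective curve class. It is complete for the filtration in which $s_k$ has
weight $k+1$, $t^\alpha$ has weight $1$, and $Q^d$ has weight the degree of $d$
against a fixed ample class. All multilinear expressions on $H$ are extended
linearly over such rings.

\subsection{Twisted correlators and quantum $D$-modules}
We shall need to twist by two bundles at once. By a \emph{twist} $\Theta$ we
therefore mean a system of classes
\[
\Theta_{\ell,d}=\prod_j\bc_j\big((G_j)_{\ell,d}\big),
\]
given by finitely many vector bundles $G_j$ on $X$ and invertible multiplicative
classes $\bc_j$. We put $\theta=\prod_j\bc_j(G_j)$ and
$(a,b)_\Theta=\int_X ab\,\theta$. The twists $\cE$ and $\cEd$ have one factor
each, with $\theta=c$ and $\theta=c^{-1}$ respectively.

The letters $\ba,\bb$ denote power series in a symbol $\psi$ with coefficients
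in $H$. The twisted correlators are
\begin{align*}
\langle\ba_1,\dots,\ba_\ell\rangle^\Theta_{\ell,d}
&=\int_{[M_{\ell,d}]^{\vir}}\Theta_{\ell,d}\prod_{i=1}^\ell(\ev_i^*\ba_i)(\psi_i),\\
\corr{\ba_1,\dots,\ba_\ell}^\Theta_\tau
&=\sum_{d}\sum_{k\ge0}\frac{Q^d}{k!}
\langle\ba_1,\dots,\ba_\ell,\tau,\dots,\tau\rangle^\Theta_{\ell+k,d}.
\end{align*}
We drop $\Theta$ and $\tau$ when they are clear. The two lemmas of this
subsection are standard.

\begin{lem}
\label{lem:standard}
Write $\ba^-=(\ba(\psi)-\ba(0))/\psi$. Every twist satisfies the string
equations
\begin{equation}
\label{eq:string}
\corr{a,\bun}=(a,\tau)_\Theta\quad(a\in H),\qquad
\corr{\ba,\bb,\bun}=(\ba(0),\bb(0))_\Theta+\corr{\ba^-,\bb}+\corr{\ba,\bb^-}
\end{equation}
and the topological recursion relation
\begin{equation}
\label{eq:TRR}
\corr{\psi\ba,\bb_1,\bb_2}
=\sum_\alpha\corr{\ba,T_\alpha}\,\corr{\theta^{-1}T^\alpha,\bb_1,\bb_2}.
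\end{equation}
\end{lem}

\begin{proof}
For $\Theta=1$ see \cite[\S1]{Pan}. The proofs use three properties of the
virtual class \cite{Beh}: it equals $[X]$ on $M_{3,0}=X$; it is compatible with
$\pi^*$; and it splits along boundary divisors, with the diagonal
$\sum_\alpha T_\alpha\otimes T^\alpha$ inserted at the node. (The odd part of
the diagonal contributes nothing, since all our insertions are even.)

For a vector bundle $G$ we have $G_{3,0}=G$. We also have
$\pi^*G_{\ell,d}=G_{\ell+1,d}$, because stabilization contracts only rational
components on which the map is constant. By the normalization sequence,
$G_{\ell,d}$ pulls back to
$G_{\ell_1+1,d_1}+G_{\ell_2+1,d_2}-\ev_{\rm node}^*G$ on the boundary space
$M_{\ell_1+1,d_1}\times_X M_{\ell_2+1,d_2}$. Hence
$\Theta_{\ell,d}\cap[M_{\ell,d}]^{\vir}$ has the same three properties, with
$\theta\cap[X]$ in place of $[X]$ and
$\sum_\alpha T_\alpha\otimes\theta^{-1}T^\alpha$ in place of the diagonal.
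\end{proof}

\begin{defi}
Define the product $\bullet^\Theta_\tau$ by
$(a_1\bullet^\Theta_\tau a_2,a_3)_\Theta=\corr{a_1,a_2,a_3}^\Theta_\tau$. The
\emph{quantum $D$-module} $\QDM_\Theta(X)$ is the module
$H\otimes\cc[z][\![Q,\bfs,\tau]\!]$ with the connection and pairing
\[
\nabla^\Theta_\alpha=\partial_\alpha+z^{-1}(T_\alpha\bullet^\Theta_\tau),\qquad
S_\Theta(v,w)=(v(-z),w(z))_\Theta.
\]
Its \emph{fundamental solution} is the operator
\[
L_\Theta(\tau,z)a=a-\sum_\alpha\Corr{\frac{a}{z+\psi},T_\alpha}^\Theta_\tau\,
\theta^{-1}T^\alpha,
\]
with the fraction expanded in powers of $\psi$.
\end{defi}

\begin{lem}
\label{lem:L}
The pairing $S_\Theta$ is $\nabla^\Theta$-flat. Moreover
$\nabla^\Theta(L_\Theta a)=0$ for $a\in H$, and
$S_\Theta(L_\Theta v,L_\Theta w)=S_\Theta(v,w)$.
\end{lem}

\begin{proof}
The first claim holds because $T_\alpha\bullet_\tau$ is self-adjoint. Since
$z/(z+\psi)=1-\psi/(z+\psi)$, relation \eqref{eq:TRR} gives
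\begin{equation}
\label{eq:L}
\Corr{\frac{za}{z+\psi},\bb_1,\bb_2}=\corr{L(\tau,z)a,\bb_1,\bb_2}.
\end{equation}
Taking $\bb_1=T_\alpha$ and $\bb_2=T_\beta$ we get
$z\partial_\alpha La=-T_\alpha\bullet_\tau La$. Using \eqref{eq:string} and
applying \eqref{eq:L} twice, we get for $a,b\in H$
\[
S(La,Lb)=\corr{L(\tau,-z)a,L(\tau,z)b,\bun}
=\Corr{\frac{za}{z-\psi},\frac{zb}{z+\psi},\bun}=(a,b)_\Theta.
\]
In the last equality the two-point terms of \eqref{eq:string} cancel, because
$(\cdot)^-$ multiplies the first two insertions by $1/z$ and $-1/z$
respectively.
\end{proof}

\subsection{Statement of the duality}
Following \cite{IMM}, we set
\begin{equation}
\label{eq:f}
f(\tau)=\sum_\alpha\corr{T^\alpha,c^{-1}}^{\cE}_\tau\,T_\alpha
\end{equation}
and $S^{\QS}(v,w)=\int_X v(-z)\,w(z)$. In degree $d=0$ only the three-point term
contributes to \eqref{eq:f}. Thus $f(\tau)=\tau$ at $Q=0$, and $f$ is an
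invertible formal change of coordinates. Pulling back by $f$ does not change the
pairing $S_{\cEd}$, and gives
\[
(f^*\nabla^{\cEd})_\alpha=\partial_\alpha
+z^{-1}\big(\partial_\alpha f\bullet^{\cEd}_{f(\tau)}\big),\qquad
f^*L_{\cEd}=L_{\cEd}(f(\tau),z).
\]

\begin{thm}[{\cite[Theorem 2.11]{IMM}}]
\label{thm:main}
Let $v,w\in H\otimes\cc[z][\![Q,\bfs,\tau]\!]$.

{\rm (1)} The perfect pairing $S^{\QS}$ between $\QDM_{\cE}(X)$ and
$f^*\QDM_{\cEd}(X)$ is flat:
\[
\partial_\alpha S^{\QS}(v,w)=S^{\QS}\big(\nabla^{\cE}_\alpha v,w\big)
+S^{\QS}\big(v,(f^*\nabla^{\cEd})_\alpha w\big).
\]

{\rm (2)} Multiplication by $c=\bc(E)$ is an isomorphism
$\QDM_{\cE}(X)\to f^*\QDM_{\cEd}(X)$ which respects the connections and the
pairings.

{\rm (3)} We have
\[
c\circ L_{\cE}(\tau,z)=L_{\cEd}(f(\tau),z)\circ c,\qquad
S^{\QS}\big(L_{\cE}v,(f^*L_{\cEd})w\big)=S^{\QS}(v,w).
\]
\end{thm}

The proof is completed in \S\ref{subsec:proof}.

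\begin{rem}
In these identities the coefficient of each monomial in $Q$ and $\tau$ depends
polynomially on $e^{\pm s_0},s_1,s_2,\dots$ when $v,w\in H$. The theorem
therefore specializes to every invertible multiplicative class. For instance,
$e^{s_0}=\lambda$ and $s_k=(-1)^{k-1}(k-1)!\,\lambda^{-k}$ for $k\ge1$ give the
equivariant Euler class.
\end{rem}

\subsection{Comparison of the twisting classes}
\label{subsec:kappa}
The universal curve $\pi$ is a flat projective local complete intersection
morphism; let $T_\pi$ be its virtual tangent bundle. The classical
Grothendieck--Riemann--Roch formula \cite[\S18.3]{Ful}, in the form used in
\cite[\S1]{FP}, says\footnote{The case of schemes suffices. A rational Chow class
on $M_{\ell,d}$ is a combination of images of smooth projective varieties
$B\to M_{\ell,d}$, and both sides commute with base change to $B$.}
that for a virtual vector bundle $\cG$ on $M_{\ell+1,d}$,
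\begin{equation}
\label{eq:GRR}
\ch(\pi_!\cG)\cap[M_{\ell,d}]^{\vir}
=\pi_*\big(\ch(\cG)\Td(T_\pi)\cap[M_{\ell+1,d}]^{\vir}\big)
\end{equation}
in the rational Chow group.

\begin{lem}
\label{lem:kappa}
Suppose that $d\neq0$ or $\ell\ge3$, and put
$\Delta_{\ell,d}=\log\bc(E_{\ell,d})-\log\bc^*((E^\vee)_{\ell,d})$. Then
\[
\Delta_{\ell,d}\cap[M_{\ell,d}]^{\vir}
=\sum_{i=1}^\ell\ev_i^*\gamma\cap[M_{\ell,d}]^{\vir}
-\pi_*\big(\psi_{\ell+1}\ev_{\ell+1}^*\gamma\cap[M_{\ell+1,d}]^{\vir}\big).
\]
\end{lem}

\begin{proof}
Let $\sE=\ev_{\ell+1}^*E$ and $\frL=\omega_\pi(D_1+\dots+D_\ell)$. The first
Chern class of $\frL$ is $\psi_{\ell+1}$, which we write as $\psi$. Serre
duality and the residue sequence
$0\to\omega_\pi\to\frL\to\bigoplus_i\cO_{D_i}\to0$ give
\begin{equation}
\label{eq:Serre}
E_{\ell,d}+\big((E^\vee)_{\ell,d}\big)^\vee
=\pi_!\sE-\pi_!(\sE\otimes\omega_\pi)
=\sum_{i=1}^\ell\ev_i^*E-\pi_!\big(\sE\otimes(\frL-1)\big).
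\end{equation}
By the definition of $\bc^*$, applying $\sum_ks_k\ch_k$ to the left-hand side
gives $\Delta_{\ell,d}$. It remains to treat the last term on the right.

Let $Z\subset M_{\ell+1,d}$ be the disjoint union of the sections $D_i$ and the
reduced locus of nodes of the fibers of $\pi$. Away from $Z$ we have
$T_\pi=\frL^{-1}$, whose Todd class is $\psi/(e^\psi-1)$. By excision, the class
\[
\Big(\Td(T_\pi)-\frac{\psi}{e^\psi-1}\Big)\cap[M_{\ell+1,d}]^{\vir}
\]
is the push-forward of a class on $Z$. The residue trivializes $\frL$ along each
$D_i$, and up to sign along the nodes. So $\frL^{\otimes2}|_Z$ is trivial, and
$e^\psi-1$ kills this class. In other words,
\[
(e^\psi-1)\Td(T_\pi)\cap[M_{\ell+1,d}]^{\vir}=\psi\cap[M_{\ell+1,d}]^{\vir}.
\]
Formula \eqref{eq:GRR} now gives, for every $k\ge0$,
\[
\ch_k\big(\pi_!(\sE\otimes(\frL-1))\big)\cap[M_{\ell,d}]^{\vir}
=\pi_*\big(\psi\ch_k(\sE)\cap[M_{\ell+1,d}]^{\vir}\big).
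\]
Multiplying by $s_k$, summing over $k$ and using \eqref{eq:Serre}, we obtain the
lemma.
\end{proof}

\subsection{Comparison of the two-point functions}
\label{subsec:two}

\begin{prop}
\label{prop:two}
For all $\ba$ and $\bb$ we have
$\corr{\ba,\bb}^{\cE}_\tau=\corr{c\,\ba,c\,\bb}^{\cEd}_{f(\tau)}$.
\end{prop}

\begin{proof}
We work over $\cc[u][\![Q,\bfs,\tau]\!]$, where $u$ is a new variable. A
superscript $u$ will refer to the twist
\[
\Theta^u_{\ell,d}=\bc(E_{\ell,d})^{u}\,\bc^*\big((E^\vee)_{\ell,d}\big)^{1-u},
\qquad\theta=c^{2u-1}.
\]
This twist is $\cEd$ at $u=0$ and $\cE$ at $u=1$, and it satisfies
$\partial_u\Theta^u_{\ell,d}=\Delta_{\ell,d}\Theta^u_{\ell,d}$. Recall that
$\pi^*\Theta^u_{\ell,d}=\Theta^u_{\ell+1,d}$. Also
$\psi_{\ell+1}\pi^*\psi_i=\psi_{\ell+1}\psi_i$, because
$\psi_i-\pi^*\psi_i=[D_i]$ and $\frL|_{D_i}$ is trivial. For insertions
independent of $u$, Lemma \ref{lem:kappa} and the projection formula therefore
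give
\begin{equation}
\label{eq:variation}
\partial_u\langle\ba_1,\dots,\ba_\ell\rangle^u_{\ell,d}
=\sum_{i=1}^\ell\langle\ba_1,\dots,\gamma\ba_i,\dots,\ba_\ell\rangle^u_{\ell,d}
-\langle\ba_1,\dots,\ba_\ell,\gamma\psi\rangle^u_{\ell+1,d}.
\end{equation}
This also holds for $(\ell,d)=(2,0)$: every term vanishes, since $M_{2,0}$ is
empty and $\psi_3=0$ on $M_{3,0}$.

Consider the normalized two-point function
\[
W_{\ba,\bb}(u,\tau)=\corr{c^{1-u}\ba,\,c^{1-u}\bb}^u_\tau.
\]
When we differentiate it in $u$, the derivatives of the two factors $c^{1-u}$
cancel the terms $i=1,2$ of \eqref{eq:variation}. The remaining terms give
\[
\partial_uW_{\ba,\bb}
=\corr{c^{1-u}\ba,\,c^{1-u}\bb,\,\gamma\tau-\gamma\psi}^u_\tau.
\]
By \eqref{eq:TRR} we may replace the third insertion by
\[
\sum_\alpha V^\alpha(u,\tau)\,T_\alpha
:=\gamma\tau-\sum_\alpha\corr{\gamma,T_\alpha}^u_\tau\,c^{1-2u}T^\alpha,
\]
which involves none of $\psi$, $\ba$ and $\bb$. Inserting $T_\alpha$ is the same
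as applying $\partial_\alpha$. Hence the single derivation
\[
\mathcal{D}=\partial_u-\sum_\alpha V^\alpha\partial_\alpha
\]
annihilates every $W_{\ba,\bb}$.

In particular $\mathcal{D}$ annihilates the components of
$\varphi(u,\tau)=\sum_\alpha W_{T^\alpha,\,c^{-1}}(u,\tau)\,T_\alpha$. By
\eqref{eq:f} and \eqref{eq:string},
\[
\varphi(1,\tau)=f(\tau),\qquad
\varphi(0,\tau)=\sum_\alpha\corr{c\,T^\alpha,\bun}^{\cEd}_\tau\,T_\alpha=\tau.
\]
Since $\varphi$ vanishes at $Q=\tau=0$, we can form the series
\[
R(u,\tau)=W_{\ba,\bb}(u,\tau)-W_{\ba,\bb}\big(0,\varphi(u,\tau)\big).
\]
It vanishes at $u=0$, and $\mathcal{D}R=0$ by the chain rule. Suppose that
$R\ne0$, and let $R_mu^m$ be its lowest term in $u$. Then $m\ge1$, and the
coefficient of $u^{m-1}$ in $\mathcal{D}R$ is $mR_m\neq0$, a contradiction. So
$R=0$, and setting $u=1$ proves the proposition.
\end{proof}

\subsection{A proof of Theorem \ref{thm:main}}
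\label{subsec:proof}
Apply $\partial_\alpha$ to Proposition \ref{prop:two} with insertions
$a,b\in H$. Since $(\,\cdot\,,cb)_{\cEd}=\int_X(\cdot)\,b$, we obtain
\[
\int_X c\,\big(T_\alpha\bullet^{\cE}_\tau a\big)\,b
=\int_X\big(\partial_\alpha f\bullet^{\cEd}_{f(\tau)}ca\big)\,b.
\]
As $b$ is arbitrary, this says that
$c\circ\nabla^{\cE}_\alpha=(f^*\nabla^{\cEd})_\alpha\circ c$. The definitions of
the pairings give
\begin{equation}
\label{eq:pairings}
S_{\cEd}(cv,cw)=S_{\cE}(v,w)=S^{\QS}(v,cw).
\end{equation}
The class $c$ is invertible, so (2) is proved. By \eqref{eq:pairings}, the
isomorphism in (2) identifies $S^{\QS}$ with $S_{\cE}$, which is flat by Lemma
\ref{lem:L}. This proves (1).

For (3), we use Proposition \ref{prop:two} and the identity
$\sum_\alpha cT_\alpha\otimes T^\alpha=\sum_\alpha T_\alpha\otimes cT^\alpha$:
\begin{align*}
c\,L_{\cE}(\tau,z)a
&=ca-\sum_\alpha\Corr{\frac{a}{z+\psi},T_\alpha}^{\cE}_\tau T^\alpha\\
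&=ca-\sum_\alpha\Corr{\frac{ca}{z+\psi},T_\alpha}^{\cEd}_{f(\tau)}cT^\alpha
=L_{\cEd}(f(\tau),z)(ca).
\end{align*}
Together with \eqref{eq:pairings} and Lemma \ref{lem:L}, this gives
\[
S^{\QS}\big(L_{\cE}v,(f^*L_{\cEd})(cw)\big)
=S_{\cE}\big(L_{\cE}v,L_{\cE}w\big)=S_{\cE}(v,w)=S^{\QS}(v,cw).
\]
Replacing $w$ by $c^{-1}w$ completes the proof. \qed

\section{Quantum Serre duality in all genera}
\label{sec:genus}

In this section we recover the theorem of Coates and Givental whose genus-zero
case is the input to the proof in \cite{IMM}. It is not needed for Theorem
\ref{thm:main}. Define genus-$g$ twisted correlators by integrating over
$\overline{\mathcal{M}}_{g,\ell}(X,d)$. For $\bt=\sum_{k\ge0}t_k\psi^k$, with
$t_k$ formal points of $H$, put
\[
\cF^g_\Theta(\bt)=\sum_{\ell,d}\frac{Q^d}{\ell!}
\langle\bt,\dots,\bt\rangle^\Theta_{g,\ell,d}.
\]

\begin{cor}[{\cite[\S10]{CG}}]
Let $\chi(X)$ be the topological Euler characteristic. For every $g\ge0$,
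\[
\cF^g_{\cE}(\bt)=\cF^g_{\cEd}\big(\psi+c\,(\bt-\psi)\big)+\epsilon_g,
\qquad \epsilon_g=\delta_{g,1}\,\frac{s_0\rank(E)\,\chi(X)}{24}.
\]
\end{cor}

\begin{proof}
The proofs of Lemma \ref{lem:kappa} and of \eqref{eq:variation} do not involve
the genus. So \eqref{eq:variation} holds in genus $g$ whenever $d\ne0$ or
$2g-2+\ell>0$. Summing over these $(\ell,d)$, we find that
$\partial_u\cF^g_{\Theta^u}$ is the derivative of $\cF^g_{\Theta^u}$ in the
direction $\gamma(\bt-\psi)$, plus the correction
\[
\tfrac12\delta_{g,0}\langle\bt,\bt,\gamma\psi\rangle^u_{0,3,0}
+\delta_{g,1}\langle\gamma\psi\rangle^u_{1,1,0}.
\]
The first summand is zero. The virtual class of
$\overline{\mathcal{M}}_{1,1}(X,0)$ has dimension one, and $\psi_1$ has degree
$\chi(X)/24$ on it. The index bundles of $E$ and $E^\vee$ have rank zero there,
so the degree-zero part of $\Theta^u\ev_1^*\gamma$ is $s_0\rank(E)$. The
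correction therefore equals $\epsilon_g$.

The series $\cF^g_{\Theta^u}\big(\psi+c^{1-u}(\bt-\psi)\big)$ is well defined,
because $c=\bun$ at $\bfs=0$. By the chain rule its derivative in $u$ is
$\epsilon_g$. Comparing $u=1$ with $u=0$ gives the result.
\end{proof}

\section{The line bundle $\cO(1)$ on $\pp^1$}
\label{sec:example}

In this section we check Proposition \ref{prop:two} by hand for $X=\pp^1$ and
$E=\cO(1)$, at $\tau=0$ and modulo $Q^2$. Let $p$ be the class of a point, so
that $c=e^{s_0}(1+s_1p)$. The evaluation maps identify $M_{2,1}$ with
$\pp^1\times\pp^1$. On this space $E_{2,1}$ is trivial of rank two and
$(E^\vee)_{2,1}=0$. For $a=a_0+a_1p$ and $b=b_0+b_1p$ we get
\[
\corr{a,b}^{\cE}_0=Qe^{2s_0}a_1b_1,\qquad f(0)=-Qe^{s_0}s_1\bun.
\]
On the dual side there is a term of degree one and a term of degree zero:
\begin{align*}
\corr{ca,cb}^{\cEd}_{f(0)}
&=Q\int_Xca\int_Xcb+\int_Xc\,ab\,f(0)\\
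&=Qe^{2s_0}\big((a_1+s_1a_0)(b_1+s_1b_0)-s_1(a_0b_1+a_1b_0+s_1a_0b_0)\big)
=Qe^{2s_0}a_1b_1.
\end{align*}
The two sides agree, and they would not agree without the change of coordinates
$f$.

\end{document}
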